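\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Ld}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Symmetries and the Blair--Ianu\c s problem]{Symmetries of almost K\"ahler manifolds with $J$-invariant Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair and Ianu\c s asked whether a compact almost K\"ahler manifold with $J$-invariant Ricci tensor is K\"ahler. The question is open only in dimension four. We answer it affirmatively for all four-manifolds whose universal cover has a non-zero Killing field, with no further assumption on curvature or topology. In any dimension we show that an almost K\"ahler manifold with $J$-invariant Ricci tensor and a proper Killing potential, bounded below, is K\"ahler exactly when the minimum set of the potential is.
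\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{almost K\"ahler} if its fundamental two-form $\omega=g(J\cdot,\cdot)$ is closed. Its intrinsic torsion is the derivative $DJ$ with respect to the Levi-Civita connection $D$. This tensor carries the same information as the Nijenhuis tensor and vanishes exactly when the structure is K\"ahler.

On a compact symplectic manifold one may vary the $L^2$ norm of $DJ$ over all compatible $J$. Blair and Ianu\c s~\cite{BI} found that the critical points are the structures with
\begin{equation}\label{eq:inv}
\Ric(J\cdot,J\cdot)=\Ric,
\end{equation}
and asked whether all of them are K\"ahler. For Einstein metrics this is the Goldberg conjecture~\cite{Go}, which Sekigawa~\cite{Se} proved when the scalar curvature is non-negative. Davidov and Mu\v skarov~\cite{DM} gave locally homogeneous counterexamples to the general question in dimension six, and products give them in all higher dimensions.

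In dimension four the answer is known to be positive under further conditions on the curvature. Dr\u aghici~\cite{Dr} treated non-negative Ricci curvature. Conditions on the Weyl tensor are studied in~\cite{AD1,ACG}. Apostolov, Armstrong and Dr\u aghici~\cite{AAD} settled the case where the $*$-Ricci form is $J$-invariant as well. On the other hand there are many non-compact, non-K\"ahler solutions of~\eqref{eq:inv}, see~\cite{NP,ADM,AAD,ACG}. Those examples all have Killing fields, and one of them has quotients of finite volume. It is therefore natural to look for a compact counterexample among metrics with symmetry, possibly defined only on a covering space. We show that there is none.

\begin{theorem}\label{thm:four}
Let $(M,g,J)$ be a compact almost K\"ahler four-manifold with $J$-invariant Ricci tensor. Suppose that either
\begin{enumerate}[$(a)$]
\item some non-zero vector field on $M$ preserves $J$, or
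\item the universal cover of $(M,g)$ has a non-zero Killing field.
\end{enumerate}
Then $(g,J)$ is K\"ahler.
\end{theorem}

The field in $(a)$ need not preserve $g$, and the one in $(b)$ need not preserve $J$. If $g$ is real-analytic, Killing fields on small open sets extend to the universal cover~\cite{No}. An analytic counterexample therefore has no local Killing field at all.

Theorem~\ref{thm:four} falls short of a full solution of the problem of Blair and Ianu\c s. Structures without continuous symmetry are not covered, and in particular the Goldberg conjecture for negative scalar curvature remains open.

Our second result holds in all dimensions and allows non-compact manifolds.

\begin{theorem}\label{thm:ham}
Let $(M,g,J)$ be almost K\"ahler with $J$-invariant Ricci tensor. Suppose $Y$ is a Killing field with $i_Y\omega=d\mu$, where $\mu$ is proper and bounded below. Then $J$ is integrable if and only if its restriction to the minimum set of $\mu$ is integrable. In particular, $M$ is K\"ahler if this set has dimension at most two.
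\end{theorem}

Both proofs use a formula for the anti-invariant part of the Ricci tensor along an infinitesimal automorphism $Y$, Proposition~\ref{prop:key}. It shows that $D\omega$ vanishes as soon as one of its arguments is $Y$. The closest earlier statement is due to Xie~\cite{Xi}, who proved this property for the field $J\operatorname{grad}f$ of an almost K\"ahler shrinking Ricci soliton.

A Killing field on the universal cover may grow exponentially, and then the formula cannot be integrated. Following the strategy of Farb and Weinberger~\cite{FW}, we separate cases according to the structure of the isometry group. Three cases need their own arguments: two commuting fields with Lagrangian orbits, two commuting fields with symplectic orbits, and $\lie{sl}(2,\R)$. They occupy section~\ref{sec:four}. The last section contains examples showing that the hypotheses cannot be dropped.

Manifolds are connected, smooth and without boundary throughout.

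\section{Torsion of an almost K\"ahler structure}\label{sec:torsion}

Let $(M,g,J)$ be almost K\"ahler. We recall some standard facts, see~\cite{AD2}. Each endomorphism $D_UJ$ is skew and anti-commutes with $J$. Moreover
\begin{equation}\label{eq:ak}
D_{JU}J=-J\,D_UJ,\qquad \sum_i(D_{e_i}J)e_i=0,
\end{equation}
where $e_i$ is an orthonormal frame. If $N$ is the Nijenhuis tensor, then $g(N(U,W),JX)$ is a fixed non-zero multiple of $g((D_XJ)U,W)$.

To a vector field $Y$ we attach three endomorphisms,
\begin{equation*}
A_YU=D_UY,\qquad B_YU=(D_UJ)Y,\qquad K_Y=D_YJ,
\end{equation*}
and write $S_Y$ for the symmetric part of $B_Y$. The subscript is dropped when no confusion can arise, and $\abs{A}^2=\tr A^tA$. By~\eqref{eq:ak}, $B$, $S$ and $K$ anti-commute with $J$, and
\begin{equation}\label{eq:JY}
A_{JY}=JA+B,\qquad B_{JY}=-JB,\qquad K_{JY}=-JK.
\end{equation}
The equation $d\omega(Y,\cdot,\cdot)=0$ reads $B-B^t=K$, so
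\begin{equation}\label{eq:B}
B=S+\tfrac12K.
\end{equation}
Finally, $\Ld_YJ=K-AJ+JA$. Thus $Y$ preserves $J$ exactly when
\begin{equation}\label{eq:aut}
K=AJ-JA,\qquad\text{or equivalently}\qquad A''=\tfrac12JK,
\end{equation}
where $A''$ is the part of $A$ anti-commuting with $J$.

\begin{lemma}\label{lem:alg}
Let $\dim M=4$ and suppose $DJ\neq0$ at $p$.
\begin{enumerate}[$(a)$]
\item If $B_Y=0$ at $p$, then $Y(p)=0$.
\item The Killing fields that preserve $J$ and vanish at $p$ form a space of dimension at most one. For each of them the eigenvalues of $A$ on $T^{1,0}_pM$ are proportional to $(1,-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In dimension four a skew endomorphism anti-commuting with $J$ is a multiple of a complex structure, so it is zero or invertible. This gives $(a)$.

By~\eqref{eq:ak}, $D\omega$ at $p$ is the real part of an element of the $U(2)$-module $\Lambda^{1,0}\otimes\Lambda^{2,0}$. A non-zero element is a multiple of $\theta^1\otimes(\theta^1\wedge\theta^2)$ in some unitary coframe. Its stabilizer in $\lie u(2)$ is spanned by $\operatorname{diag}(i,-2i)$, which gives $(b)$.
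\end{proof}

\section{Curvature of almost K\"ahler manifolds}\label{sec:curv}

Our conventions are $R(U,W)=[D_U,D_W]-D_{[U,W]}$, $\Ric(U,W)=\sum_ig(R(e_i,U)W,e_i)$ and $\Delta=\tr D^2$.

\subsection{The Ricci tensor along an infinitesimal automorphism}

\begin{lemma}\label{lem:div}
Every vector field $X$ on an almost K\"ahler manifold satisfies
\begin{equation*}
\dv(K_XX)=\Ric(X,JX)+\tr\bigl((B_X+K_X)A_X\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
By the Leibniz rule, the divergence is the stated trace plus $\sum_ig((D^2_{e_i,X}J)X,e_i)$. With the two derivatives interchanged this sum vanishes, by the second equation of~\eqref{eq:ak}. The Ricci identity shows that it equals
\begin{equation*}
\sum_ig([R(e_i,X),J]X,e_i)=\Ric(X,JX)+\sum_ig(R(e_i,X)X,Je_i).
\end{equation*}
The last sum is zero because $R(\cdot,X)X$ is symmetric and $J$ is skew.
\end{proof}

\begin{proposition}\label{prop:key}
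If $Y$ preserves $J$, then
\begin{equation}\label{eq:key}
\Ric(Y,Y)-\Ric(JY,JY)=\abs{S}^2+\tfrac34\abs{K}^2+2\dv(JKY).
\end{equation}
The vector field $JKY$ is orthogonal to $Y$ and to $JY$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:div} to $X=Y+JY$. Then $\Ric(X,JX)=\Ric(JY,JY)-\Ric(Y,Y)$. Equations~\eqref{eq:JY} and~\eqref{eq:B} give
\begin{equation*}
K_XX=(1-J)K(1+J)Y=-2JKY,\qquad B_X+K_X=(1-J)\bigl(S+\tfrac32K\bigr).
\end{equation*}
The last endomorphism anti-commutes with $J$, so only $A_X''$ contributes to the trace. By~\eqref{eq:aut},
\begin{equation*}
A_X''=\tfrac12(1+J)JK+B=S+\tfrac12JK.
\end{equation*}
The endomorphisms $S$ and $JS$ are symmetric, $K$ and $JK$ are skew, and the four are mutually orthogonal. Hence the trace is $\abs S^2-\frac34\tr(JK)^2=\abs S^2+\frac34\abs K^2$. The final statement holds because $JK$ and $K$ are skew.
\end{proof}

\begin{corollary}\label{cor:null}
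Suppose $\Ric$ is $J$-invariant and $Y$ preserves $J$. Assume that $M$ is compact, or that $i_Y\omega=d\mu$ for a proper function $\mu$. Then $B_Y=K_Y=0$ and $JY$ preserves $J$.
\end{corollary}

\begin{proof}
In the compact case integrate~\eqref{eq:key}. In the other case $JKY$ is orthogonal to $\operatorname{grad}\mu=JY$. So $\chi(\mu)\dv(JKY)$ is the divergence of a compactly supported field for every $\chi\in C^\infty_c(\R)$, and we integrate~\eqref{eq:key} against such functions with $\chi\geqslant0$.

In both cases $S=K=0$, and then $B=0$ by~\eqref{eq:B}. By~\eqref{eq:aut}, $A$ commutes with $J$. Now~\eqref{eq:JY} shows that $JY$ satisfies~\eqref{eq:aut} too.
\end{proof}

\subsection{A closed two-form in dimension four}

Let $\dim M=4$ and assume~\eqref{eq:inv}. Write $\rho=\Ric(J\cdot,\cdot)$ for the Ricci form, $\rho^*$ for the image of $\omega$ under the curvature operator, and $\gamma$ for the Ricci form of the canonical Hermitian connection. The form $\gamma$ is closed. In dimension four the contracted Bianchi identity shows that $\rho$ is closed as well. With the normalization $\abs\omega^2=2$ one has, see~\cite{AD2},
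\begin{equation}\label{eq:forms}
\rho^*-\rho=\tfrac12D^*D\omega,\qquad \gamma=\rho^*-\tfrac12\varphi,\qquad \varphi(U,W)=\langle D_{JU}\omega,D_W\omega\rangle.
\end{equation}
Set $\sigma=\gamma-\rho$, and let $(\rho^*)''$ be the $J$-anti-invariant part of $\rho^*$.

\begin{lemma}\label{lem:sigma}
The closed form $\sigma$ satisfies $\sigma\wedge\sigma=\abs{(\rho^*)''}^2dV_g$. If $Y$ is a Killing field preserving $J$, then
\begin{equation}\label{eq:beta}
i_Y\sigma\wedge\omega=d\beta_Y,
\end{equation}
where the two-form $\beta_Y$ depends linearly on $Y$ and is natural under automorphisms of $(g,J)$.
\end{lemma}

\begin{proof}
The form $D^*D\omega$ is self-dual and $\langle D^*D\omega,\omega\rangle=\abs{D\omega}^2$. So its $J$-invariant part is $\frac12\abs{D\omega}^2\omega$. Where $D\omega\ne0$, the kernel of $U\mapsto D_U\omega$ is a complex line $L$. Writing $\omega=\omega_L+\omega_{L^\perp}$, we get $\varphi=\frac12\abs{D\omega}^2\omega_{L^\perp}$. Thus~\eqref{eq:forms} gives
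\begin{equation*}
\sigma=\tfrac14\abs{D\omega}^2\omega_L+(\rho^*)'',
\end{equation*}
where the first term is absent at zeros of $D\omega$. The formula for $\sigma\wedge\sigma$ follows.

On the anticanonical bundle, the Lie derivative along $Y$ and the canonical covariant derivative along $Y$ differ by an imaginary function $\sqrt{-1}\,u_Y$. As $Y$ preserves the connection, $i_Y\gamma=\pm du_Y$. Next, $\alpha\wedge\omega=\pm{*}J\alpha$ for every one-form $\alpha$, and $\delta dY^\flat=2\Ric(Y,\cdot)$ for a Killing field. Hence
\begin{equation*}
i_Y\rho\wedge\omega=\pm{*}\Ric(Y,\cdot)=\pm\tfrac12\,d{*}dY^\flat.
\end{equation*}
All signs are universal, so we may take $\beta_Y=\pm u_Y\omega\pm\frac12{*}dY^\flat$.
\end{proof}

\section{Hamiltonian Killing fields. Proof of Theorem~\ref{thm:ham}}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
The field $Y$ preserves $g$ and $\omega$, hence $J$. By Corollary~\ref{cor:null}, both $Y$ and $\operatorname{grad}\mu=JY$ preserve $N$. Since $K_Y=K_{JY}=0$, the values of $N$ are orthogonal to $Y$ and $JY$.

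The critical set of $\mu$ is the zero set of $Y$. Its components are almost complex submanifolds with tangent spaces $\ker A$. Along them the Hessian of $\mu$ is $JA$, which commutes with $J$. So $\mu$ is a Morse--Bott function with even indices. Since $\mu$ is proper and bounded below, each downward gradient trajectory converges to a critical point. The points flowing to components of positive index form a closed, countable union of submanifolds of codimension at least two. The complement is therefore connected and dense. It follows that there is only one component $F$ of local minima, and that its basin is dense.

If $N=0$, then $J|_F$ is integrable. Conversely, assume that $J|_F$ is integrable. We claim that $N$ vanishes to infinite order along $F$.

Suppose that $N$ vanishes to order at least $m\geqslant0$ along $F$, and fix $p\in F$. Choose unitary coordinates $z^k$ on $T_pM$ diagonalizing the Hessian, with eigenvalues $\lambda_k$. Thus $\lambda_k=0$ in directions tangent to $F$ and $\lambda_k>0$ in normal directions. The term of order $m$ of $N$ at $p$ is a homogeneous polynomial on the normal space with values in $\Lambda^{0,2}\otimes T^{1,0}$. It is annihilated by the linearizations of $JY$ and $Y$. If it contains the monomial
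\begin{equation*}
z^a\bar z^b\,d\bar z^i\wedge d\bar z^j\otimes\partial/\partial z^k,
\end{equation*}
where $a,b$ are multi-indices in the normal variables, these two conditions give
\begin{equation*}
a\cdot\lambda+b\cdot\lambda+\lambda_i+\lambda_j-\lambda_k=0,\qquad a\cdot\lambda-b\cdot\lambda-\lambda_i-\lambda_j-\lambda_k=0.
\end{equation*}
Hence $b=0$, the indices $i,j$ are tangential, and $a\cdot\lambda=\lambda_k$. In particular the components $N^k_{ij}(z)$ of this term are holomorphic polynomials.

The orthogonality of $N$ to $Y$ and $JY$ gives, at order $m+1$,
\begin{equation*}
\sum_k\lambda_k\bar z^kN^k_{ij}(z)=0.
\end{equation*}
Differentiating in $\bar z^k$ shows that $N^k_{ij}=0$ for normal $k$. For tangential $k$ we have $a=0$. Such a component can occur only for $m=0$, and it is then a component of the Nijenhuis tensor of $F$, which is zero. So the term of order $m$ vanishes, and the claim follows by induction.

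Let $\phi_t$ be the downward gradient flow and let $q$ lie in the basin of $F$. The trajectory of $q$ stays in a compact set, so $d\phi_t$ and its inverse grow at most exponentially along it. Its distance to $F$ is $O(e^{-\varepsilon t})$ for some $\varepsilon>0$. As $N$ is invariant under the flow, there is a constant $c$ such that, for every $m$,
\begin{equation*}
\abs{N(q)}\leqslant e^{ct}\abs{N(\phi_tq)}\leqslant C_me^{(c-m\varepsilon)t},\qquad t\geqslant0.
\end{equation*}
Thus $N(q)=0$, and $N=0$ by density.
\end{proof}

\begin{corollary}
Let $M^{2n}$ be compact and almost K\"ahler with $J$-invariant Ricci tensor. Suppose a torus $T$ acts effectively on $M$ by Hamiltonian isometries. If the fixed points are isolated, or if $\dim T\geqslant n-1$, then $M$ is K\"ahler.
\end{corollary}

\begin{proof}
Take $Y$ generating a dense subgroup of $T$. The minimum set of its Hamiltonian is a component of the fixed set of $T$, so it has dimension at most $2(n-\dim T)$. In both cases the dimension is at most two.
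\end{proof}

\section{Symmetries in dimension four. Proof of Theorem~\ref{thm:four}}\label{sec:four}

In this section $M$ is a compact almost K\"ahler four-manifold satisfying~\eqref{eq:inv}. Let $\tM$ be its universal cover and $\Gamma$ the deck group. Let $G$ be the identity component of the isometry group of $\tM$, with Lie algebra $\lie g$. The group $G$ acts properly, and $\Gamma$ acts on $\lie g$ by automorphisms. Since $\Gamma$ is cocompact in the isometry group and $G$ is open in it, $\Gamma\cap G$ is a cocompact lattice in $G$.

We use the following known results.
\begin{enumerate}[(I)]
\item A compact almost K\"ahler four-manifold for which $\Ric$ and $\rho^*$ are both $J$-invariant is K\"ahler. The hypothesis is Gray's third curvature condition, and the statement is~\cite[Theorem~2]{AAD}.
\item A compact almost K\"ahler Einstein manifold of non-negative scalar curvature is K\"ahler~\cite{Se}.
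\item A compact almost K\"ahler four-manifold with locally symmetric metric is K\"ahler~\cite{MOS}.
\item If a connected Lie group has no non-trivial connected compact semisimple normal subgroup, then every lattice in it meets the nilradical in a lattice~\cite{Mo,Ge}.
\end{enumerate}

\subsection{The isometry algebra}

\begin{lemma}\label{lem:cases}
If $\lie g\ne0$, then one of the following holds.
\begin{enumerate}[$(A)$]
\item $\Gamma$ preserves an inner product on some non-zero invariant subspace of $\lie g$.
\item $G$ has a closed connected abelian subgroup whose Lie algebra $\lie z\neq0$ is $\Gamma$-invariant, and $\Gamma$ acts on $\lie z$ with determinant $\pm1$.
\item $\lie g$ is semisimple without compact factors.
\end{enumerate}
\end{lemma}

\begin{proof}
If the sum of the compact semisimple ideals is non-zero, its Killing form gives $(A)$. Otherwise either $(C)$ holds or the nilradical $H$ of $G$ is non-trivial. In the latter case $\Gamma\cap H$ is a lattice in $H$, by (IV). Its preimage in the universal cover of $H$ is again a lattice, and so meets the centre in a lattice~\cite[Chapter~II]{Ra}. Conjugation by $\Gamma$ preserves this lattice. Thus the identity component of the centre of $H$ satisfies $(B)$.
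\end{proof}

In case $(B)$ the principal isotropy group is trivial, since the group is abelian and acts effectively. So a basis $Y_1,\dots,Y_k$ of $\lie z$ is pointwise independent outside a closed set $\Sigma$. By the slice theorem, $\Sigma$ is locally a finite union of zero sets of non-zero Killing fields, and these are submanifolds of codimension at least two.

Write $A_a=A_{Y_a}$, and similarly for $B$, $S$ and $K$. Put $h_{ab}=g(Y_a,Y_b)$. The expression $g(A_aY_b,Y_c)$ is symmetric in $a,b$ and skew in $b,c$. Together with the Killing equation this gives
\begin{equation}\label{eq:orbit}
g(A_aY_b,Y_c)=0,\qquad \operatorname{grad}h_{ab}=-2A_aY_b.
\end{equation}

\subsection{Commuting Killing fields}

\begin{lemma}\label{lem:A}
Suppose $\lie g$ preserves $J$ and $(A)$ holds. Then $M$ is K\"ahler.
\end{lemma}

\begin{proof}
Sum~\eqref{eq:key} over an orthonormal basis $Y_a$ of the subspace. The field $\sum_aJK_aY_a$ descends to $M$, and integration gives $B_a=0$. By Lemma~\ref{lem:alg}$(a)$, $DJ=0$ on the dense set where $Y_1\ne0$.
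\end{proof}

If $\lie z$ preserves $J$, the functions $\omega(Y_a,Y_b)$ are constant, because $\omega$ is closed and invariant and the fields commute. They define a $\Gamma$-invariant skew form $\omega_{\lie z}$ on $\lie z$.

\begin{lemma}\label{lem:lag}
Suppose $\lie g$ preserves $J$ and $(B)$ holds with $\dim\lie z=2$ and $\omega_{\lie z}=0$. Then $M$ is K\"ahler.
\end{lemma}

\begin{proof}
Outside $\Sigma$ let $(h^{ab})$ be the inverse of $(h_{ab})$ and set
\begin{equation*}
Z=\sum_{a,b}h^{ab}JK_aY_b.
\end{equation*}
This does not depend on the basis of $\lie z$. So $Z$ is $\Gamma$-invariant, and $\abs Z$ is bounded by a multiple of $\abs{DJ}$.

Fix a point outside $\Sigma$ and choose the basis to be orthonormal there. Then $Y_1,Y_2,JY_1,JY_2$ is an orthonormal frame at this point. By~\eqref{eq:key} and~\eqref{eq:orbit},
\begin{equation}\label{eq:divZ}
-2\dv Z=\sum_a\bigl(\abs{S_a}^2+\tfrac34\abs{K_a}^2\bigr)-4\sum_{a,b}g(A_aY_b,JK_aY_b).
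\end{equation}
Equation~\eqref{eq:JY} gives $\sum_a\abs{K_a}^2=\sum_a\abs{B_a}^2=\frac12\abs{DJ}^2$, and~\eqref{eq:B} gives $\abs{B_a}^2=\abs{S_a}^2+\frac14\abs{K_a}^2$. So the first sum in~\eqref{eq:divZ} is $\frac34\abs{DJ}^2$.

For the second sum use~\eqref{eq:orbit} to write $A_aY_b=\sum_c\ell_{abc}JY_c$, and put $t_{abc}=g(K_aY_b,Y_c)$. Equation~\eqref{eq:aut} yields $t_{abc}=\ell_{abc}-\ell_{acb}$. Therefore
\begin{equation*}
4\sum_{a,b}g(A_aY_b,JK_aY_b)=4\sum\ell_{abc}t_{abc}=2\sum t_{abc}^2\leqslant\sum_a\abs{K_a}^2=\tfrac12\abs{DJ}^2.
\end{equation*}
The inequality holds because also $g(K_aJY_b,JY_c)=-t_{abc}$. We conclude that $\abs{DJ}^2\leqslant-8\dv Z$ outside $\Sigma$.

Since $\Sigma$ has codimension at least two, there are functions $0\leqslant\chi_j\leqslant1$ on $M$ that vanish near the image of $\Sigma$, tend to $1$ elsewhere, and satisfy $\int_M\abs{d\chi_j}\,dV_g\to0$. Then
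\begin{equation*}
\int_M\chi_j\abs{DJ}^2dV_g\leqslant8\sup\abs Z\int_M\abs{d\chi_j}\,dV_g\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:symp}
Suppose $\lie g$ preserves $J$ and $(B)$ holds with $\dim\lie z=2$ and $\omega_{\lie z}\neq0$. Then $M$ is K\"ahler.
\end{lemma}

\begin{proof}
Normalize $\omega(Y_1,Y_2)=1$. The group $\Gamma$ acts on $\lie z$ through $SL(2,\R)$. So every natural expression that is bilinear and skew in $Y_1,Y_2$ descends to $M$.

Put $\alpha_a=i_{Y_a}\omega$, $s_a=i_{Y_a}\sigma$ and $\beta_a=\beta_{Y_a}$. The forms $\alpha_a$ and $s_a$ are closed, and $c=\sigma(Y_1,Y_2)$ is constant. Call a form horizontal if it is annihilated by $i_{Y_1}$ and $i_{Y_2}$. Then $\omega-\alpha_1\wedge\alpha_2$ and $s_a-c\alpha_a$ are horizontal, and horizontal three-forms vanish. By~\eqref{eq:beta},
\begin{equation*}
d(\beta_1\wedge\alpha_2-\beta_2\wedge\alpha_1)=(s_1\wedge\alpha_2-s_2\wedge\alpha_1)\wedge\omega=c\,\omega\wedge\omega.
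\end{equation*}
Stokes' theorem on $M$ gives $c=0$.

Hence the $s_a$ are horizontal and $i_{Y_2}i_{Y_1}(\sigma\wedge\sigma)=-2s_1\wedge s_2$. It follows that
\begin{equation*}
\sigma\wedge\sigma=-2s_1\wedge s_2\wedge\omega=-d(\beta_1\wedge s_2-\beta_2\wedge s_1).
\end{equation*}
So $\int_M\sigma\wedge\sigma=0$. By Lemma~\ref{lem:sigma}, $\rho^*$ is $J$-invariant, and (I) applies.
\end{proof}

\subsection{Semisimple symmetry}

\begin{lemma}\label{lem:C}
Suppose $\lie g\neq0$ preserves $J$ and $(C)$ holds. Then $M$ is K\"ahler.
\end{lemma}

\begin{proof}
Suppose $M$ is not K\"ahler. By Lemma~\ref{lem:alg}$(b)$ we have $\dim\lie g\leqslant5$, so $\lie g=\lie{sl}(2,\R)$. Isotropy groups are compact. Thus a non-zero element of $\lie g$ with a zero is elliptic, and all orbits have dimension two or three.

If the principal orbits were surfaces, their isotropy would rotate the tangent plane and fix the normal plane. By Lemma~\ref{lem:alg}$(b)$, $DJ$ would vanish on a dense set. So the principal orbits are hypersurfaces.

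As $\lie g$ is semisimple, the action has a unique equivariant moment map $\mu\colon\tM\to\lie g^*$. Choose a basis $Y_1,Y_2,Y_3$ in which the Killing form is $\operatorname{diag}(1,1,-1)$, and let $\mu_a$ be the corresponding components. The function
\begin{equation*}
q=\mu_1^2+\mu_2^2-\mu_3^2
\end{equation*}
is independent of this choice and is invariant under $G$ and $\Gamma$. So it has a maximum at some point $p$. The condition $dq=0$ at $p$ says that
\begin{equation*}
X=\mu_1(p)Y_1+\mu_2(p)Y_2-\mu_3(p)Y_3\in\lie g
\end{equation*}
vanishes at $p$.

Suppose $\mu(p)=0$. Then the orbit of $p$ is isotropic, hence a surface, and we may choose the basis so that $Y_3(p)=0$. At $p$ we then have $d\mu_3=0$ and $d\mu_1\neq0$. So $q$ takes positive values near $p$, contrary to the choice of $p$. Thus $X\neq0$. It is elliptic, and therefore $q\leqslant q(p)<0$ on all of $\tM$.

The elliptic element $X$ generates a relatively compact subgroup, so $G$ is a finite cover of $PSL(2,\R)$. The orbit of $p$ is singular, so $\tM/G$ is a half-line or a compact interval. Since $\Gamma$ acts cocompactly and isometrically on it, it is compact. Hence $\tM=G\cdot C$ for a compact set $C$.

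Now $G$ acts properly on the open cone $\{q<0\}\subset\lie g^*$, which contains $\mu(C)$. The sets $\{q\leqslant q(p),\ \abs{\mu_3}\leqslant r\}$ are compact subsets of this cone. Consequently $\mu_3$ is a proper function on $\tM$. Corollary~\ref{cor:null}, applied on $\tM$, gives $B_{Y_3}=0$. By Lemma~\ref{lem:alg}$(a)$ we get $DJ=0$, a contradiction.
\end{proof}

\subsection{Einstein metrics}

Killing fields of an Einstein metric on $\tM$ are not known in advance to preserve $J$, so we treat this case by a purely Riemannian argument. It is close to the Bochner theorem of Rong~\cite{Ro} and to the splitting results of B\"ohm and Lafuente~\cite{BL}, and we claim no novelty for it.

\begin{lemma}\label{lem:einstein}
If $\Ric=\lambda g$ with $\lambda<0$ and $\lie g\neq0$, then $g$ is locally symmetric.
\end{lemma}

\begin{proof}
We go through the cases of Lemma~\ref{lem:cases}. A Killing field satisfies $\frac12\Delta\abs Y^2=\abs A^2-\lambda\abs Y^2$. In case $(A)$ the function $\sum_a\abs{Y_a}^2$ descends to $M$ and has positive Laplacian at its maximum, which is impossible.

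In case $(B)$ the function $\det(h_{ab})$ descends to $M$ and has a positive maximum. Take the basis to be orthonormal at a maximum point. There~\eqref{eq:orbit} gives
\begin{equation*}
\tfrac12\Delta\log\det(h_{ab})=-k\lambda+\sum_a\abs{A_a}^2-2\sum_{a,b}\abs{A_aY_b}^2.
\end{equation*}
Each $A_a$ is skew and maps the tangent space of the orbit to its normal space. So the right-hand side is at least $-k\lambda>0$, which is again impossible.

Thus $(C)$ holds. Isotropy groups are compact, so each orbit has dimension at least that of the symmetric space of $\lie g$. If that dimension is four, then $\tM$ is this symmetric space. If it is three, then $\lie g=\lie{so}(3,1)$. Every isotropy algebra is then $\lie{so}(3)$, acting on $\R^3\oplus\R$. This forces the Weyl tensor to vanish, so $g$ has constant curvature. There remains $\lie g=\lie{sl}(2,\R)$.

Suppose the principal orbits are hypersurfaces. All orbits have compact image in $M$. So $M$ fibres over a circle, or is the union of two disc bundles glued along their boundaries. The base of each disc bundle is a closed three-manifold or a closed hyperbolic surface. Hence $\chi(M)\leqslant0$. But a non-flat compact Einstein four-manifold has $\chi(M)>0$, by the Gauss--Bonnet formula.

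So all orbits are hyperbolic planes. The fixed sets of the isotropy circles are surfaces orthogonal to the orbits. The metric is therefore locally a warped product $g_0+f^2g_{H^2}$. The function $f$ descends to $M$, since $-f^{-2}$ is the curvature of the orbits. Along the orbits the Einstein equation reads
\begin{equation*}
\lambda=-f^{-2}-\Delta\log f.
\end{equation*}
At the extrema of $f$ this gives $-(\max f)^{-2}\leqslant\lambda\leqslant-(\min f)^{-2}$. So $f$ is constant, and $g$ is locally a product of two surfaces of curvature $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

$(a)$ Let $Y\neq0$ preserve $J$. By Corollary~\ref{cor:null} and Lemma~\ref{lem:alg}$(a)$, $DJ=0$ wherever $Y\neq0$. Let $P$ be the operator $Y\mapsto A_Y''$. By~\eqref{eq:aut}, $PY$ is of order zero in $Y$. Since $P^*P$ has the principal symbol of $-\frac12\Delta$, we obtain $\abs{\Delta Y}\leqslant C(\abs Y+\abs{DY})$. By Aronszajn's unique continuation theorem~\cite{Ar}, $Y$ vanishes on no open set. Hence $DJ=0$.

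$(b)$ If $g$ is Einstein, the assertion follows from (II), Lemma~\ref{lem:einstein} and (III). So assume that the trace-free Ricci tensor is non-zero on some open set of $\tM$. There it has two eigenplanes, both $J$-invariant. Together with the orientation they determine $\omega$ up to sign. So $\Ld_Y\omega=0$ on this set for every $Y\in\lie g$. The form $\Ld_Y\omega$ is closed and self-dual, hence harmonic, and by~\cite{Ar} it vanishes identically. Thus $\lie g$ preserves $J$.

Cases $(A)$ and $(C)$ of Lemma~\ref{lem:cases} are now settled by Lemmas~\ref{lem:A} and~\ref{lem:C}. In case $(B)$ we have $k=\dim\lie z\leqslant4$.
\begin{itemize}
\item If $k=1$, then $\Gamma$ acts on $\lie z$ by $\pm1$ and Lemma~\ref{lem:A} applies.
\item If $k=2$, then Lemma~\ref{lem:lag} or Lemma~\ref{lem:symp} applies.
\item If $k=3$, then $\omega_{\lie z}\ne0$, since isotropic subspaces have dimension at most two. Its kernel is a $\Gamma$-invariant line, and $\Gamma$ acts symplectically on the quotient. So it acts on the line by $\pm1$, and Lemma~\ref{lem:A} applies.
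\item If $k=4$, then outside $\Sigma$ the $Y_a$ are locally coordinate fields in which $J$ has constant coefficients. So $J$ is integrable.\qed
\end{itemize}

\section{Examples}

\begin{example}
The Kodaira--Thurston manifold has an orthonormal frame $e_1,\dots,e_4$ whose only non-zero bracket is $[e_1,e_2]=e_3$. Setting $Je_4=e_1$ and $Je_3=e_2$ gives an almost K\"ahler structure, with $\Ric=\operatorname{diag}(-\frac12,-\frac12,\frac12,0)$. The fields $e_3$ and $e_4$ preserve it, and for both the divergence in~\eqref{eq:key} is zero. For $Y=e_4$ one finds $K=0$ and $\abs S^2=\frac12$. For $Y=e_3$ one finds $\abs K^2=1$ and $\abs S^2=\frac14$. The left-hand side of~\eqref{eq:key} is $\frac12$ and $1$, respectively, which confirms both coefficients.
\end{example}

\begin{example}
The homogeneous space $(SL(2,\R)\ltimes\R^2)/SO(2)$ has an invariant non-K\"ahler almost K\"ahler structure with $J$-invariant Ricci tensor~\cite{ADM,AAD}. Its quotients by torsion-free subgroups of finite index in $SL(2,\mathbb Z)\ltimes\mathbb Z^2$ are complete and have finite volume. So compactness in Theorem~\ref{thm:four}$(b)$ cannot be weakened to finite volume. The normal subgroup $\R^2$ has symplectic orbits, as in Lemma~\ref{lem:symp}.
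\end{example}

\begin{example}
The twistor space $Q$ of a compact oriented hyperbolic four-manifold carries a locally homogeneous non-K\"ahler almost K\"ahler structure with $J$-invariant Ricci tensor~\cite{DM}. So Theorem~\ref{thm:four}$(b)$ fails in dimension six. On $Q\times S^2$ the rotation of the sphere is a Hamiltonian Killing field whose minimum set is $Q$. Hence the condition on the minimum set in Theorem~\ref{thm:ham} is not automatic.
\end{example}

\end{document}
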